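\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\mr}{\mathrm}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\vol}{vol}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Q}[thm]{Question}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{Polytopes with nearly optimal transversal numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The transversal number of a polytope is the least size of a set of vertices that meets every facet. We determine asymptotically how large it can be in two settings. The first is Gale dual to a problem of Holmsen, Pach and Tverberg, who asked for the largest $k=k(d)$ such that $\RR^d$ contains arbitrarily large sets in general position in which any $k$ points extend to a simplex around the origin. The known bounds were $\lfloor d/2\rfloor+1\le k(d)\le d-1$. We prove that $k(d)>d-\sqrt d$. Second, we construct simplicial $5$-polytopes on $n$ vertices in which any $n^{3/4+o(1)}$ vertices contain a facet. The exponent is best possible. Thus in dimension $5$ the largest transversal ratio is $1-n^{-1/4+o(1)}$ and the largest weak chromatic number is $n^{1/4+o(1)}$. Dobbins and Lee had shown that this ratio tends to $1$, at a rate given by the density Hales--Jewett theorem.
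\end{abstract}

\section{Introduction}

\subsection{Statement of the main results}

For a polytope $P$ with $n$ vertices, let $H(P)$ be the hypergraph whose edges are the vertex sets of the facets. We write $\tau(H(P))$ for its \textit{transversal number}, the least size of a vertex set meeting all edges, and $\rho(H(P))=\tau(H(P))/n$ for its \textit{transversal ratio}. A vertex set is \textit{independent} if it contains no edge, so the independent sets are the complements of the transversals. The \textit{(weak) chromatic number} $\chi(H(P))$ is the least number of independent sets that cover the vertices.

We say that a finite set $X\subset\RR^d$ with more than $d$ points is in \textit{general position} (with respect to the origin) if any $d$ of its points are linearly independent.\footnote{A generic positive rescaling of the points then puts $X\cup\{0\}$ in affinely general position, and does not affect $S(k)$.} It has the \textit{surrounding property} $S(k)$ if every $k$-subset of $X$ lies in a $(d+1)$-subset of $X$ whose convex hull contains the origin. Let $k(d)$ be the largest $k$ for which $\RR^d$ contains arbitrarily large sets in general position with property $S(k)$. Holmsen, Pach and Tverberg \cite{HPT} asked for the value of $k(d)$, and proved that $\lfloor d/2\rfloor+1\le k(d)\le d-1$ for $d\ge3$. Our first result, proved in Section \ref{sec:surround}, shows that their upper bound is asymptotically correct.

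\begin{thm}\label{thm:surround}
Let $d\ge3$, and let $s$ be the least positive integer with $s(s+1)>d$. For every sufficiently large $n$, there is a set of $n$ points in general position in $\RR^d$ with property $S(d+1-s)$. In particular, $k(d)>d-\sqrt d$, and $k(5)=4$.
\end{thm}

The Gale transform turns the construction into one for polytopes with few vertices.

\begin{cor}\label{cor:few}
For $d\ge3$ and every sufficiently large $d^*$, the maximum of $\tau(H(P))$ over simplicial $d^*$-polytopes $P$ with $d^*+d+1$ vertices is greater than $d+1-\sqrt d$ and at most $d$.
\end{cor}

Our second result concerns polytopes with many vertices. It is proved in Section \ref{sec:five}.

\begin{thm}\label{thm:five}
For every $\varepsilon>0$ and every sufficiently large $n$, there is a simplicial $5$-polytope with $n$ vertices in which every set of at least $n^{3/4+\varepsilon}$ vertices contains the vertex set of a facet.
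\end{thm}

The exponent cannot be lowered. A simplicial $5$-polytope on $n$ vertices has fewer than $n^2$ facets \cite{UBT}. Keep each vertex with probability $(5n)^{-1/4}$, and then discard one vertex from each surviving facet. What is left is independent and has expected size at least $n^{3/4}/2$. Moreover, $\chi(H(P))=O(n^{1/4})$ for all these polytopes by \cite[Theorem 1.3]{BDL}. So we obtain:

\begin{cor}\label{cor:five}
Among simplicial $5$-polytopes $P$ on $n$ vertices, the maximum of $\rho(H(P))$ is $1-n^{-1/4+o(1)}$, and the maximum of $\chi(H(P))$ is $n^{1/4+o(1)}$.
\end{cor}

\subsection{Ingredients}

Theorem \ref{thm:surround} comes from Gaussian points. If $k=d+1-s$ points span a cone of solid angle $\omega$, then they extend to a simplex around the origin in about $n^s\omega$ ways. The thinnest of the cones has solid angle about $n^{-k/s}$, which leads to the condition $k\le s^2$. At equality a few cones are too thin. We remove them as in the deletion argument for Heilbronn's triangle problem \cite[Chapter 3]{AS}, taking care that the other cones keep their extensions.

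For Theorem \ref{thm:five}, we follow Dobbins and Lee \cite{DL} in placing the vertices on the Veronese surface. Their facets are perturbations of exactly collinear sets of five points. We regard the vertices as lines in the plane and show that every bounded cell with at least five sides yields a facet, so that approximate concurrence of five lines is enough. The lines are sampled from a self-affine set of the Bedford--McMullen type \cite{Carpet}. Every large subset of this set has a part which, after rescaling, has dimension greater than $1$, and such a part forms many small pentagons. The hypergraph container method \cite{BMS,ST} transfers this to the random sample.

Containers were applied to planar incidence constructions by Balogh and Solymosi \cite{BS}, and more recently to concurrent lines by Roche-Newton \cite{RN}. Passing to a rescaled part of dimension greater than $1$ is an idea used by Cohen, Pohoata and Zakharov \cite{CPZ} for Heilbronn's problem. Our $L^2$ estimate is a discrete form of Kaufman's proof of the projection theorem \cite{Kaufman}.

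\subsection{Background}

The study of transversals of facets goes back to the problem on $k(d)$, which is Problem 3 of \cite{HPT}. The lower bound $\lfloor d/2\rfloor+1$ given there comes from Gale transforms of cyclic polytopes. It matches the upper bound for $d=3,4$, which left $d=5$ as the first open case. Miyata and Padrol \cite{MP} examined the dual of $S(k)$ by computer for small neighborly oriented matroids.

Most later work fixes the dimension of the polytope. Briggs, Dobbins and Lee \cite{BDL} showed that the largest transversal ratio of a simplicial $3$-polytope is $1/2$, and found $3$-spheres that exceed this value. Novik and Zheng \cite{NZ} obtained the ratio $2/5$ asymptotically for polytopes of odd dimension at least $5$, and larger constants for spheres of small dimension. Dobbins and Lee \cite{DL} then proved that in each dimension at least $5$ the ratio of a simplicial polytope can be arbitrarily close to $1$. Their proof uses the density Hales--Jewett theorem, and so gives very slow convergence. They also deduced that, for any $r<1$, some set in some large dimension $d$ has property $S(rd)$. As they point out, this does not address $k(d)$, for which the set has to grow while $d$ stays fixed.

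\subsection{Implications and future directions}

\textbf{The surrounding property.} Theorem \ref{thm:surround} and Corollary \ref{cor:few} answer \cite[Problem 3]{HPT} and \cite[Question 1.11]{DL} up to a factor $1+O(d^{-1/2})$. We do not determine $k(d)$ exactly. The first undecided value is now $k(6)\in\{4,5\}$.

\begin{Q}
Is $d-k(d)$ unbounded? Does it have order $\sqrt d$?
\end{Q}

Our argument is limited by the volume of the smallest simplex spanned by $k$ of the points. How large this volume can be is Heilbronn's problem in higher dimensions, where the known bounds are far apart \cite{Zakharov}.

\medskip

\textbf{Growth of the transversal ratio.} Let $\rho_d^\mr{P}(n)$ be the largest transversal ratio of a simplicial $d$-polytope on $n$ vertices. Question 1.9 of \cite{DL} asks how fast it tends to $1$. Corollary \ref{cor:five} gives the exponent for $d=5$, and shows that it is the one suggested by counting facets. Our construction is specific to this dimension.

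\begin{Q}
For which $d\ge 4$ is $1-\rho_d^\mr{P}(n)=n^{-(\lfloor d/2\rfloor-1)/(d-1)+o(1)}$, as counting facets would suggest?
\end{Q}

\medskip

\textbf{Geometrically embeddable hypergraphs.} Heise, Panagiotou, Pikhurko and Taraz \cite{HPPT} studied the growth of the chromatic number of hypergraphs whose edges form a geometric simplicial complex in $\RR^d$. A Schlegel diagram loses only one facet, so Theorem \ref{thm:five} gives a polynomial lower bound for full-dimensional simplices in $\RR^4$.

\begin{cor}
There are $5$-uniform hypergraphs on $n$ vertices that are geometrically embeddable in $\RR^4$ and have chromatic number at least $n^{1/4-o(1)}$.
\end{cor}

\section{Proof of Theorem \ref{thm:surround}}\label{sec:surround}

\subsection{Completions and the Gale transform}

Let $X\subset\RR^d$ be in general position, and let $A$ be a $k$-subset of $X$. A \textit{completion} of $A$ is a set $B\subseteq X\setminus A$ of size $d+1-k$ with $0\in\conv(A\cup B)$. By general position, all coefficients in this convex combination are positive. We will prove the following.

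\begin{thm}\label{thm:completion}
Let $s\ge2$, $k=s^2$ and $d=k+s-1$. For every sufficiently large $n$, there is a set of $n$ points in general position in $\RR^d$ in which every $k$-subset has two disjoint completions.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:surround} and Corollary \ref{cor:few}]
Let $d$ and $s$ be as in Theorem \ref{thm:surround}, and put $k=d+1-s$. Then $2\le s\le\lceil\sqrt d\,\rceil$, so $d-\sqrt d<k\le s^2$. Take a set in $\RR^{s^2+s-1}$ from Theorem \ref{thm:completion}, fix a subset $Z$ of $s^2-k$ of its points, and project the remaining points along the linear span of $Z$. The image $X$ is in general position in $\RR^d$, and its size can be any sufficiently large $n$. Completions of $A\cup Z$ project to completions of the image of $A$. Hence every $k$-subset of $X$ has two disjoint completions, which proves Theorem \ref{thm:surround}.

Every point of $X$ occurs in a positive linear dependence, so after a positive rescaling the points sum to zero. Then $X$ is the Gale transform of $n$ points in affinely general position in $\RR^{n-d-1}$. Their convex hull $P$ is simplicial, and its facets correspond to the complements of the $(d+1)$-subsets of $X$ with the origin in their convex hull \cite[Lecture 6]{Ziegler}. Given $x\in X$, choose a $k$-set avoiding $x$ and a completion of it avoiding $x$. This shows that the point corresponding to $x$ is a vertex of some facet, so $P$ has $n$ vertices. Every set of $k$ vertices misses a facet, so $\tau(H(P))\ge k+1$.

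Conversely, the vertices of any simplicial $d^*$-polytope with $d^*+d+1$ vertices can be perturbed into general position without changing the facets. By \cite{HPT}, for $d\ge3$ no set of more than $d+1$ points in general position in $\RR^d$ has property $S(d)$. Applied to the Gale transform, this says that some $d$ vertices meet every facet.
\end{proof}

\subsection{Proof of Theorem \ref{thm:completion}}

Constants in this subsection depend only on $s$. Take $N=n+\lfloor n/k\rfloor$ independent standard Gaussian points in $\RR^d$. Almost surely they are in general position. For a set $A$ of at most $d$ of these points, let $\vol(A)$ be the $|A|$-dimensional volume of the parallelepiped that it spans. Put $v=n^{-s+\eta}$, where $\eta>0$ is a small constant, and call a $k$-set $A$ \textit{thin} if $\vol(A)<v$.

\medskip

\textbf{1. The thin sets.}

\begin{lemma}\label{lem:thin}
If $\eta$ is small enough, then with probability $1-o(1)$ the thin sets are pairwise disjoint, and there are at most $\lfloor n/k\rfloor$ of them.
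\end{lemma}

\begin{proof}
The distance from a Gaussian point to the span of $j$ others is independent of those points, and is a chi variable with $d-j$ degrees of freedom. Its moment of order $-\theta$ is finite for $0<\theta<d-j$. For $0\le i<k$, the volume of a $(k-i)$-set $A_0$ is thus a product of independent chi variables with $d,d-1,\dots,s+i$ degrees of freedom, and
\begin{equation}\label{eq:moment}
\EE\,\vol(A_0)^{-\theta}<\infty\qquad\text{for } 0<\theta<s+i.
\end{equation}
By Markov's inequality, a given $k$-set is thin with probability $O(v^{s-\eta})$. The expected number of thin sets is therefore $O(n^{k-(s-\eta)^2})=O(n^{2s\eta})=o(n)$.

Now let $A$ and $A'$ be $k$-sets whose intersection $A_0$ has size $k-i$, where $1\le i\le k-1$. Given the points of $A_0$, the ratios $\vol(A)/\vol(A_0)$ and $\vol(A')/\vol(A_0)$ are independent. Each is a product of independent chi variables with at least $s$ degrees of freedom. So the conditional probability that both sets are thin is
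\[O\left(\min\{1,(v/\vol(A_0))^{2(s-\eta)}\}\right)=O\left((v/\vol(A_0))^{\theta}\right),\qquad\text{where }\theta=s+\min\{s,i\}-2\eta.\]
By \eqref{eq:moment}, the expected number of such pairs of thin sets is $O(n^{k+i-(s-\eta)\theta})$. At $\eta=0$ this exponent equals $i-s\min\{s,i\}$, which is negative since $s\ge2$ and $1\le i<s^2$. It remains negative for small $\eta$.
\end{proof}

\textbf{2. Completing one set.} Let $A$ be a fixed set of $k$ linearly independent vectors, with linear span $E$. Let $K$ be the intersection of $-\cone(A)$ with the unit ball, and let $\omega(A)$ be the $k$-dimensional volume of $K$.

\begin{lemma}\label{lem:complete}
There is a constant $c>0$ such that, if $m^s\omega(A)\ge1$, then $sm$ independent standard Gaussian points contain a completion of $A$ with probability at least $c$.
\end{lemma}

\begin{proof}
Write each Gaussian point as $b=b'+b''$, with independent components $b'\in E$ and $b''\in E^\perp$. Since $\dim E^\perp=s-1$, we can fix a regular simplex in $E^\perp$ with $s$ vertices, center $0$ and circumradius $1$. Let $U_1,\dots,U_s$ be balls of small constant radius around its vertices. For any choice of $b_i''\in U_i$, there is then a unique convex combination $\sum\mu_ib_i''=0$, and it has $\mu_i\ge1/(2s)$ for all $i$.

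Divide the points into $s$ classes of size $m$. Call a tuple $B=(b_1,\dots,b_s)$, with $b_i$ from the $i$th class, \textit{successful} if $b_i''\in U_i$ for all $i$ and the point $z_B=\sum\mu_ib_i'$ lies in $K$. A successful tuple is a completion, since $\sum\mu_ib_i=z_B\in-\cone(A)$.

The conditions $b_i''\in U_i$ hold with a positive constant probability. Given such $b_i''$, the point $z_B$ is a centered isotropic Gaussian in $E$ whose coordinates have variance $\sum\mu_i^2\in[1/s,1]$. Its density on the unit ball is bounded below by a positive constant. Hence the number $Y$ of successful tuples satisfies $\EE Y\ge c_1m^s\omega(A)$ for a constant $c_1>0$.

Next let $B\ne\widetilde B$ be two tuples, and choose a point $b_i$ of $B$ that is not in $\widetilde B$. Condition on everything except $b_i'$. This decides whether $\widetilde B$ is successful. If $B$ can still be successful, then $\mu_i\ge1/(2s)$, so $z_B$ has conditional density at most $(2s)^k$. It follows that
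\[\EE Y^2\le\left(1+(2s)^km^s\omega(A)\right)\EE Y.\]
Therefore $\Pr[Y>0]\ge(\EE Y)^2/\EE Y^2\ge c_1/(1+(2s)^k)$.
\end{proof}

\textbf{3. Completing all sets that are not thin.} Let $T=\lceil\log^2n\rceil$ and $m=\lfloor(N-k)/(sT)\rfloor$. Condition on a $k$-set $A$ of our points, and suppose that it is not thin and that its points have norm at most $\log n$. Then $K$ contains the simplex spanned by $0$ and $-A/\log n$. So $\omega(A)\ge v/(k!\log^kn)$, and $m^s\omega(A)\ge1$ for large $n$.

Apply Lemma \ref{lem:complete} to $T$ disjoint groups of $sm$ points outside $A$. By Chernoff's bound, $A$ has at least $cT/2$ pairwise disjoint completions, except with probability $e^{-\Omega(T)}=o(N^{-k})$. Also, all $N$ points have norm at most $\log n$ with probability $1-o(1)$. We may therefore fix an outcome in which the conclusion of Lemma \ref{lem:thin} holds and every $k$-set that is not thin has at least $cT/2$ pairwise disjoint completions.

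\medskip

\textbf{4. A random deletion.} Extend the thin sets to a family $\mathcal F$ of exactly $\lfloor n/k\rfloor$ pairwise disjoint $k$-sets. Independently delete one uniformly random point from each member of $\mathcal F$. Exactly $n$ points remain, and they contain no thin set.

Let $A$ be a $k$-set that is not thin, and consider its disjoint completions from Step 3. Each of them meets at most $s$ members of $\mathcal F$, and each member of $\mathcal F$ meets at most $k$ of them. So we can greedily select at least $cT/(2sk)$ completions, no two of which meet the same member of $\mathcal F$. These survive the deletion independently. Since $s<k$, every member of $\mathcal F$ has a point outside a given completion, so each completion survives with probability at least $k^{-s}$. The probability that fewer than two survive is $e^{-\Omega(T)}=o(N^{-k})$. A union bound over $A$ finishes the proof of Theorem \ref{thm:completion}. \qed

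\section{Proof of Theorem \ref{thm:five}}\label{sec:five}

\subsection{From pentagons to facets}

We say that five lines \textit{bound a pentagon} if they are the lines through the sides of a closed convex pentagon. We will deduce Theorem \ref{thm:five} from a statement about lines in the plane.

\begin{thm}\label{thm:lines}
Let $3/4<\gamma<1$, let $n$ be sufficiently large, and put $m=\lceil n^\gamma\log^4n\rceil$. There is a set $\mathcal L$ of $n$ nonvertical lines such that every $m$-subset $\mathcal I\subseteq\mathcal L$ contains five lines bounding a pentagon that is disjoint from all lines of $\mathcal L\setminus\mathcal I$.
\end{thm}

Choose $\gamma<3/4+\varepsilon$ and take such a set $\mathcal L$. Identify the line $y=ax+b$ with the point $(a,b)$. The conclusion of Theorem \ref{thm:lines} is stable under small perturbations. So we may assume that no two lines are parallel, no three are concurrent, and no nonzero polynomial of degree at most $2$ vanishes at six of the points $(a,b)$. Let
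\[P=\conv\{(a^2,ab,b^2,a,b):(a,b)\in\mathcal L\}\subset\RR^5.\]
Affine functions on $\RR^5$ correspond to polynomials of degree at most $2$ in $(a,b)$. Hence $P$ is a simplicial $5$-polytope. As in \cite{DL}, the squared distance from a point $(a,b)\in\mathcal L$ shows that its image is a vertex, so $P$ has $n$ vertices.

\begin{lemma}\label{lem:cell}
If a bounded cell $F$ of the arrangement $\mathcal L$ has at least five sides, then five of its sides correspond to the vertices of a facet of $P$.
\end{lemma}

\begin{proof}
Represent each line by the linear form $g(x,y,z)=\pm(ax-y+bz)$, with the sign that makes it nonnegative on $F\times\{1\}$. Choose two nonadjacent vertices of $F$. The forms of the four sides through them define a cone over a quadrilateral in $\RR^3$, in which the two vertices give opposite extreme rays. Let $e_1,e_2,e_3,e_4$ generate the extreme rays in cyclic order, where $e_1$ and $e_3$ come from the chosen vertices. Scale them so that $e_1+e_3=e_2+e_4$. For $t\ge0$, put
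\[f_t(g)=g(e_1)g(e_3)+t\,g(e_2)g(e_4).\]
This does not depend on the sign of $g$, and is a polynomial of degree at most $2$ in $(a,b)$. It vanishes at the four chosen sides for all $t$, and $f_0$ is positive at all other lines.

The form $g$ of a fifth side of $F$ is negative somewhere on the cone, while $g(e_1)$ and $g(e_3)$ are positive. Hence $g(e_2)+g(e_4)>0$ and $g(e_2)g(e_4)<0$. So there is a least $t>0$ for which $f_t$ vanishes at a further line $g^*$ of $\mathcal L$. For this $t$, we have $f_t\ge0$ at all lines.

We claim that $g^*$ is a side of $F$. In terms of the basis $u_0=(e_1+e_3)/2$, $u_1=(e_1-e_3)/2$, $u_2=(e_2-e_4)/2$, we have
\[f_t(g)=(1+t)g(u_0)^2-g(u_1)^2-t\,g(u_2)^2.\]
All our forms satisfy $g(u_0)>0$, so they lie in the elliptic cone $\{g:f_t(g)\ge0,\ g(u_0)\ge0\}$. The form $g^*$ is on its boundary, and so spans an extreme ray. By Farkas' lemma, $g^*$ is a nonnegative combination of the forms of the sides of $F$. It is therefore proportional to one of them, as claimed. Thus $f_t$ gives a supporting hyperplane of $P$ through the vertices corresponding to five sides of $F$.
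\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:five}]
Given an $m$-subset $\mathcal I\subseteq\mathcal L$, start with the pentagon from Theorem \ref{thm:lines} and insert the other lines of $\mathcal I$ one at a time. When a line cuts the current polygon, the two pieces have four more sides in total than that polygon, hence at least nine. Keep a piece with at least five sides. We end with a bounded cell of $\mathcal L$ with at least five sides, all from $\mathcal I$. By Lemma \ref{lem:cell}, the vertices corresponding to $\mathcal I$ contain a facet. Finally, $m\le n^{3/4+\varepsilon}$ for large $n$.
\end{proof}

\subsection{The container lemma}

For a hypergraph $\mathcal H$, let $\Delta_l(\mathcal H)$ be the largest number of edges containing a set of $l$ vertices. Edges may be repeated and are counted with multiplicity. We use the $5$-uniform case of a result of Balogh, Morris and Samotij.

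\begin{thm}[{\cite[Proposition 3.1]{BMS}}]\label{thm:BMS}
For every $K>0$ there is $\beta>0$ with the following property. Let $\mathcal H$ be a $5$-uniform hypergraph with vertex set $W$ and $e\ge1$ edges, and let $0<p<1$. Suppose that
\begin{equation}\label{eq:degrees}
\Delta_l(\mathcal H)\le Kp^{l-1}e/|W|\qquad\text{for } l=1,\dots,5.
\end{equation}
Then there is a family of sets $T\subseteq W$ of size at most $4p|W|$, and for each of them a set $\Gamma(T)\subseteq W$ of size at most $(1-\beta)|W|$, such that every independent set of $\mathcal H$ is contained in $T\cup\Gamma(T)$ for some $T$ in the family.
\end{thm}

\subsection{Proof of Theorem \ref{thm:lines}}

Since $4\gamma-1>2$, we can fix an integer $r\ge2$ with $r^{4\gamma-1}>(2r)^2$. Put $q=2r$, and define $\sigma>0$ by
\[r^{4\gamma-1}=q^{2(1+\sigma)}.\]
Unless stated otherwise, constants in this subsection depend only on $\gamma$ and $r$.

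\medskip

\textbf{1. A self-affine family of lines.} Let $\Sigma=\{0,\dots,r-1\}^2$. To a finite word $w$ with letters $(u_1,v_1),(u_2,v_2),\ldots\in\Sigma$ we assign the line $\ell_w$ with equation $y=a(w)x+b(w)$, where
\[a(w)=\sum_i(qu_i+v_i)q^{-2i},\qquad b(w)=\sum_iv_iq^{-i}.\]
In base $q$, the digits of $a(w)$ are $u_1,v_1,u_2,v_2,\dots$, and those of $b(w)$ are $v_1,v_2,\dots$. All digits are less than $r=q/2$. Hence these numbers lie in $[0,1/2)$, and
\begin{equation}\label{eq:digits}
\text{two such numbers that first differ in digit $i$ are at distance between $q^{-i}/2$ and $q^{1-i}/2$.}
\end{equation}
Let $L$ be the least integer with $r^L\ge n^2$. Our lines will come from $\Sigma^L$, which has $\Theta(n^4)$ words. For a word $\pi$ of length $j\le L$, define the affine map
\[\Phi_\pi(x,y)=\left(q^{-j}x,\ q^j(y-a(\pi)x-b(\pi))\right).\]

\begin{lemma}\label{lem:rescale}
For $w\in\Sigma^{L-j}$, we have $\Phi_\pi(\ell_{\pi w})=\ell_w$. If $w'\in\Sigma^L$ does not begin with $\pi$, then the vertical distance between $\Phi_\pi(\ell_{w'})$ and $\ell_w$ is at least $1$ at every $x\ge2q$.
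\end{lemma}

\begin{proof}
The first claim follows from $a(\pi w)=a(\pi)+q^{-2j}a(w)$ and $b(\pi w)=b(\pi)+q^{-j}b(w)$. Suppose that $w'$ and $\pi w$ first differ in letter $i\le j$. By \eqref{eq:digits}, their slopes differ by at least $q^{-2i}/2$, and their intercepts by at most $q^{1-i}/2$. So at $x\ge2q$ the images of the two lines are at vertical distance at least
\[q^j\left(q^{j+1-2i}-q^{1-i}/2\right)\ge q/2\ge 1.\qedhere\]
\end{proof}

\textbf{2. Spread sets.} Call a nonempty set $W\subseteq\Sigma^{L'}$ \textit{spread} if, for every $j\le L'$, at most $r^{-2\gamma j}|W|$ of its words share a prefix of length $j$. The next lemma is the sense in which a spread set has dimension greater than $1$.

\begin{lemma}\label{lem:frostman}
Let $W\subseteq\Sigma^{L'}$ be spread, let $w\in W$, and let $t\ge q^{-L'}$. Then $O(t^{1+\sigma}|W|)$ words $w'\in W$ satisfy both $|a(w)-a(w')|\le t$ and $|b(w)-b(w')|\le t$.
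\end{lemma}

\begin{proof}
We may assume that $t<1/2$. Let $j\ge0$ be the largest integer with $t<q^{-2j}/2$, so that $2j\le L'$. By \eqref{eq:digits}, the two slopes agree in their first $2j$ digits, and so do the two intercepts. This determines the first $2j$ letters of $w'$, apart from $u_{j+1},\dots,u_{2j}$. Hence the proportion of such words is at most
\[r^j\cdot r^{-4\gamma j}=q^{-2j(1+\sigma)}\le(2q^2t)^{1+\sigma}.\qedhere\]
\end{proof}

\textbf{3. Points covered from five directions.} Let $R=[2q,2q+1]\times[-1,q+2]$, and write $|R|$ for its area. We say that a line is \textit{$\delta$-close} to a point if their vertical distance is at most $\delta$.

\begin{lemma}\label{lem:directions}
There is a constant $\lambda>0$ such that, for every $\kappa>0$, the following holds with some $c=c(\kappa)>0$. Let $W\subseteq\Sigma^{L'}$ be spread, and let $q^{-L'}\le\delta\le\lambda$. Then there are intervals $J_1,\dots,J_5\subset[0,1)$, of length at most $\kappa$ and at mutual distance at least $\lambda$, and a set $G\subseteq R$ of area at least $c$, with this property: for every $z\in G$ and every $i$, at least $c\delta|W|$ words $w\in W$ have $a(w)\in J_i$ and a line $\ell_w$ that is $\delta$-close to $z$.
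\end{lemma}

\begin{proof}
For an interval $J$ and a point $z\in R$, put
\[f_J(z)=\frac{|\{w\in W:\ a(w)\in J\text{ and $\ell_w$ is $\delta$-close to $z$}\}|}{\delta|W|},\qquad f=f_{[0,1)}.\]
The points of $R$ that are $\delta$-close to $\ell_w$ form a strip of area $2\delta$, so $\int_Rf=2$.

Let $\lambda\ge\delta$ be the reciprocal of a positive integer, and partition $[0,1)$ into \textit{coarse} intervals of length $\lambda$. Consider two words $w,w'$ with slopes in the same coarse interval, and put $t=|a(w)-a(w')|+\delta\in[\delta,2\lambda]$. Their strips overlap in area $O(\delta^2/t)$, and are disjoint unless $|b(w)-b(w')|\le(2q+1)t$. Group the pairs according to the dyadic size of $t$. Lemma \ref{lem:frostman} gives
\begin{equation}\label{eq:L2}
\sum_{J\text{ coarse}}\int_Rf_J^2=O\Bigg(\sum_{i\ge0:\ 2^i\delta\le2\lambda}(2^i\delta)^{\sigma}\Bigg)=O(\lambda^\sigma).
\end{equation}
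The case $\lambda=1$ shows that $\int_Rf^2=O(1)$. Let $f^*$ be the maximum of $f_J$ over the coarse intervals. By \eqref{eq:L2} and the Cauchy--Schwarz inequality, $\int_Rf^*=O(\lambda^{\sigma/2})$. We now fix the constant $\lambda$ so small that this bound is at most $1/8$. Then $\int_R(f-8f^*)\ge1$.

Put $c_0=1/(2|R|)$, and let $G_0$ be the set where $f-8f^*>c_0$. Then $\int_{G_0}f\ge1/2$. By Cauchy--Schwarz again, the area of $G_0$ is at least a positive constant.

Subdivide the coarse intervals into \textit{fine} intervals of a common length $\kappa'\le\kappa$, depending only on $\kappa$ and $\lambda$. For $z\in G_0$, call a fine interval $J$ \textit{heavy} if $f_J(z)\ge c_0\kappa'$. The other fine intervals contribute at most $c_0$ to $f(z)$, so the heavy ones contribute more than $8f^*(z)$. Hence at least nine coarse intervals contain a heavy interval. Taking every second one, we find five heavy intervals at mutual distance at least $\lambda$. There are at most $(1/\kappa')^5$ possibilities for these five intervals, so one choice works on a subset $G\subseteq G_0$ with at least a $(\kappa')^5$ fraction of its area.
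\end{proof}

\textbf{4. Many pentagons that avoid given lines.} We first record that a pentagon with prescribed slopes tolerates small errors.

\begin{lemma}\label{lem:pentagon}
There is a constant $\kappa>0$ such that, for any $a_1,\dots,a_5\in[0,1]$ at mutual distance at least $\lambda$, there are points $z_1,\dots,z_5$ in the unit square with the following property. Any five lines, of which the $i$th has slope within $\kappa$ of $a_i$ and passes within distance $\kappa$ of $z_i$, bound a pentagon in the unit square.
\end{lemma}

\begin{proof}
Take a triangle in the open unit square whose sides have slopes $a_1,a_2,a_3$. Cut off a corner with a line of slope $a_4$, and then another with a line of slope $a_5$. Let $z_i$ be the midpoint of the side of slope $a_i$ of the resulting pentagon. By continuity these points work with some tolerance $\kappa_a>0$. They also work with tolerance $\kappa_a/2$ for all tuples of slopes within $\kappa_a/2$ of the given one. The set of admissible tuples is compact, so a single $\kappa$ suffices.
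\end{proof}

For $r^{2j}\le n$, put $h_j=nr^{-2j}\log n$. Call $Z\subseteq\Sigma^L$ \textit{sparse} if, for every such $j\ge0$, at most $h_j$ of its words share a prefix of length $j$. The lines $\ell_w$ with $w\in Z$ will be called \textit{obstacles}.

\begin{lemma}\label{lem:hypergraph}
Let $n$ be sufficiently large, let $Z$ be sparse, let $\pi$ be a word of length $j$ with $r^{2j}\le n$, and let $W\subseteq\Sigma^{L-j}$ be spread. There is a $5$-uniform hypergraph $\mathcal H$ on $W$, with at least one edge, such that:
\begin{enumerate}
\item[(a)] for every edge, the lines $\ell_{\pi w}$ with $w$ in that edge bound a pentagon that meets no obstacle;
\item[(b)] $\mathcal H$ satisfies \eqref{eq:degrees} with a constant $K$ and some $p\in(0,1)$ for which $p|W|=O(h_j^{3/4})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\kappa$ from Lemma \ref{lem:pentagon}, and $c=c(\kappa)$ from Lemma \ref{lem:directions}. Fix an integer $M\ge\max\{2,3/\kappa\}$, and then a positive integer $D$ with $(1-M^{-2})^D<c/(4|R|)$. Put
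\[\zeta=1/\lceil K_0h_j\rceil,\qquad\delta=M^{-D}\zeta,\]
where $K_0$ is a large constant. We have $\log n\le h_j\le n\log n$ and $q^{L-j}\ge r^{L-j}\ge n^{3/2}$. Hence $q^{-(L-j)}\le\delta\le\lambda$ for large $n$, and Lemma \ref{lem:directions} supplies $J_1,\dots,J_5$ and $G$.

Apply $\Phi_\pi$ to all lines, and divide $R$ into square \textit{tiles} of side $\zeta$. A line meets $O(1/\zeta)$ tiles. So the obstacles whose words begin with $\pi$ meet tiles of total area $O(h_j\zeta)$, which is at most $c/2$ if $K_0$ is large enough. Call a tile \textit{good} if it meets none of these obstacles and $G$ has density at least $c/(4|R|)$ in it. The good tiles contain a part of $G$ of area at least $c/4$, so there are $\Omega(\zeta^{-2})$ of them. A good tile contains a point of $G$, and so lies within vertical distance $\delta+2\zeta<1$ of some $\ell_w$ with $w\in W$. By Lemma \ref{lem:rescale}, it misses the remaining obstacles as well.

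Fix a good tile. Subdivide it into $M\times M$ equal squares, and repeat this for $D$ generations. Some square $Q$ of a generation less than $D$ has all of its $M^2$ children meeting $G$, since otherwise the density of $G$ in the tile would be at most $(1-M^{-2})^D$. The side $\xi$ of $Q$ is at least $M\delta$.

Pick $a_i\in J_i$, and move the points $z_i$ of Lemma \ref{lem:pentagon} into $Q$ by the homothety from the unit square. Choose $z_i'\in G$ in a child of $Q$ containing $z_i$. Let $S_i$ consist of exactly $t=\lceil c\delta|W|\rceil$ words of $W$ whose lines have slope in $J_i$ and are $\delta$-close to $z_i'$. These lines pass within distance $\delta+\sqrt2\,\xi/M\le\kappa\xi$ of $z_i$. Therefore any choice of one word from each $S_i$ gives five lines that bound a pentagon in $Q$. Let the edges of $\mathcal H$ be these $t^5$ choices, over all good tiles. Then (a) holds.

The number of edges is $e=\Omega(\zeta^{-2}t^5)$. Since $t/|W|=\Omega(\zeta)$, we have $e/|W|=\Omega(\zeta^{-1}t^4)$. A word can be used for a tile only if its line meets that tile, so $\Delta_1(\mathcal H)=O(\zeta^{-1}t^4)$. Two words in a common edge have slopes in $[0,1]$ that differ by at least $\lambda$, so their lines meet $O(1)$ common tiles. Hence $\Delta_l(\mathcal H)=O(t^{5-l})$ for $2\le l\le5$. Now take $p=\zeta^{1/4}/t$. Then
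\[p^{l-1}e/|W|=\Omega\left(\zeta^{(l-5)/4}\,t^{5-l}\right),\]
which gives \eqref{eq:degrees} for all $l$. Finally, $p|W|\le\zeta^{1/4}/(c\delta)=O(\zeta^{-3/4})=O(h_j^{3/4})$.
\end{proof}

\textbf{5. Containers at all scales.} Call $U\subseteq\Sigma^L$ \textit{blocked by $Z$} if every pentagon bounded by five lines $\ell_w$ with $w\in U$ meets an obstacle.

\begin{lemma}\label{lem:containers}
Let $n$ be sufficiently large. For every sparse $Z$, there is a family of at most $\exp(O(n^\gamma\log^3n))$ subsets of $\Sigma^L$, each of size at most $2n^{\gamma-1}|\Sigma^L|$, such that every set blocked by $Z$ is contained in one of them.
\end{lemma}

\begin{proof}
Let $U$ be blocked by $Z$. We maintain a set $C$, initially $\Sigma^L$, and a record of words, so that every word of $U$ is either in $C$ or recorded. While $|C|>n^{\gamma-1}|\Sigma^L|$, we perform the following round.

Write $C_\pi=\{w:\pi w\in C\}$. Among all words $\pi$ of all lengths $j\in\{0,\dots,L\}$, choose one that maximizes $r^{2\gamma j}|C_\pi|$. Comparison with the extensions of $\pi$ shows that $C_\pi$ is spread. Comparison with the empty word gives
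\begin{equation}\label{eq:zoom}
r^{-2\gamma j}|C|\le|C_\pi|\le r^{-2j}|\Sigma^L|.
\end{equation}
Since $|C|>n^{\gamma-1}|\Sigma^L|$, it follows that $r^{2j}<n$.

Apply Lemma \ref{lem:hypergraph} with $W=C_\pi$, and then Theorem \ref{thm:BMS}. We choose $\pi$, $\mathcal H$ and $\Gamma$ by a fixed rule that depends only on $C$ and $Z$. By (a), the set $\{w\in C_\pi:\pi w\in U\}$ is independent in $\mathcal H$, so it lies in some $T\cup\Gamma(T)$. As $nr^{-2j}\ge1$ and $\gamma>3/4$, part (b) gives
\begin{equation}\label{eq:cost}
|T|+1=O(h_j^{3/4})=O(r^{-2\gamma j}n^\gamma\log n).
\end{equation}
Record the words $\pi w$ with $w\in T$, followed by a separator. Remove from $C$ all words $\pi w$ with $w\notin\Gamma(T)$. This ends the round.

By \eqref{eq:zoom}, a round multiplies $|C|$ by at most $1-\beta r^{-2\gamma j}$. Before the last round we still have $|C|>|\Sigma^L|/n$. So the sum of $r^{-2\gamma j}$ over all rounds is $O(\log n)$. By \eqref{eq:cost}, the whole record is a string of length $O(n^\gamma\log^2n)$, over an alphabet of size $O(n^4)$. There are at most $\exp(O(n^\gamma\log^3n))$ such strings, and the record determines the final $C$. The union of this $C$ with the recorded words contains $U$, and has size at most $2n^{\gamma-1}|\Sigma^L|$. These unions form the required family.
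\end{proof}

\textbf{6. A random choice of lines.} Choose $w_1,\dots,w_n\in\Sigma^L$ independently and uniformly. With probability $1-O(n^{-2})$ they are distinct, and then so are their lines. For $r^{2j}\le n$, the number of chosen words with a given prefix of length $j$ is binomial with mean $\mu=nr^{-2j}\ge1$. It exceeds $h_j=\mu\log n$ with probability at most $(\mr{e}/\log n)^{\log n}$. There are $O(n)$ such prefixes, so with probability $1-o(1)$ the chosen set is sparse, and so are all its subsets.

Fix a set $I$ of $m$ indices, and condition on the words outside $I$. Suppose that $Z_I=\{w_i:i\notin I\}$ is sparse. The words indexed by $I$ are still independent and uniform. By Lemma \ref{lem:containers}, the probability that they form a set blocked by $Z_I$ is at most $\exp(O(n^\gamma\log^3n))\,(2n^{\gamma-1})^m$. There are at most $(\mr{e}n/m)^m$ choices of $I$. So the probability that some $Z_I$ is sparse and blocks $\{w_i:i\in I\}$ is at most
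\[\exp\left(O(n^\gamma\log^3n)\right)\left(\frac{2\mr{e}n^\gamma}{m}\right)^m=o(1),\]
since $m\ge n^\gamma\log^4n$. Hence, with probability $1-o(1)$, the set $\mathcal L=\{\ell_{w_1},\dots,\ell_{w_n}\}$ has the property stated in Theorem \ref{thm:lines}. \qed

\end{document}
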